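\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ds}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
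\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cEnd}{\mathcal{E}\!nd}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\gd}{\mathrm{gd}}

\title{Noncommutative resolutions of twisted character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The character varieties of a compact Riemann surface of genus $g>1$ almost never have symplectic resolutions. We prove that they have no noncommutative crepant resolutions either, even after twisting by an arbitrary Brauer class, as soon as the group has a simple factor outside types $A$ and $B_2$. For a simply connected almost simple group $G$ and a central twist $z$, we attach to such a resolution a character $\chi$ of the centre, and show that the minimal Levi subgroups of $z$ and of $\chi$, the latter taken in the dual group, must together cover the Dynkin diagram. Of crepancy we only use Serre's condition $(S_4)$. The proof rests on a fixed point theorem for smoothings of singularities that carry a noncommutative resolution.
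\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Pi$ be the fundamental group of a compact Riemann surface of genus $g\ge2$, and let $G$ be a connected reductive group over $\C$. The character variety $\Ch(\Pi,G)=\Hom(\Pi,G)\ds G$ has symplectic singularities, and much of the work on these singularities has been driven by the question of whether they can be resolved crepantly. By the work of Bellamy-Schedler \cite{BS}, Herbig-Schwarz-Seaton \cite{HSS} and Shu \cite{Shu1,Shu2}, the answer is almost always negative. The reason is that the singularities are $\mathbb{Q}$-factorial and terminal, apart from an exception involving $\SL_2$ in genus two.

This leaves the door open for the noncommutative crepant resolutions of Van den Bergh \cite{VdB}. For instance, $\C^4/\{\pm1\}$ is $\mathbb{Q}$-factorial and terminal, but is resolved by a skew group algebra. \v{S}penko and Van den Bergh \cite{SVdB} constructed such resolutions for many quotients by reductive groups, and found that more quotients can be resolved if the algebra is allowed to have a nontrivial Brauer class. There is also positive evidence in type $A$. P\u{a}durariu and Toda \cite{PT1,PT2} constructed twisted categorical crepant resolutions of singular moduli spaces of sheaves on K3 surfaces and of Higgs bundles, and the latter have the same singularities as character varieties. The purpose of this article is to show that, for resolutions by algebras, the door closes outside type $A$, with at most one exception.

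We use the following terminology for a normal variety $X$. A \emph{twisted noncommutative resolution} of $X$ is a reflexive coherent $\cO_X$-algebra $\Lambda$ which is Azumaya in codimension one and whose stalks have finite global dimension. It is \emph{untwisted} if it is the endomorphism algebra of a reflexive sheaf, and it is \emph{crepant} if it is a Cohen-Macaulay $\cO_X$-module. A crepant $\Lambda$ satisfies in particular Serre's condition
\begin{equation*}\tag{$S_4$}
\depth\Lambda_x\ge\min\{4,\dim\cO_{X,x}\}\quad\text{for every point $x$ of the scheme $X$.}
\end{equation*}

\begin{ThmA}\label{Thm-A}
Let $G$ be a reductive group with a simple factor that is neither of type $A$ nor of type $B_2$. Then no connected component of $\Ch(\Pi,G)$ has a twisted noncommutative resolution satisfying $(S_4)$. In particular, none has a twisted noncommutative crepant resolution.
\end{ThmA}

No assumption is made on the rank of $\Lambda$, on its Brauer class, or on the way it is constructed.

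The exceptions are explained by a finer statement. Assume from now on that $G$ is simply connected and almost simple, with centre $Z_G$ and set of simple roots $\Delta$. For $z\in Z_G$, put
$$
\Rep_z(\Pi,G)=\Big\{(A_i,B_i)_i\in G^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=z\Big\},\qquad \Ch_z(\Pi,G)=\Rep_z(\Pi,G)\ds G.
$$
Represent $z$ by a coweight, and let $I(z)\subset\Delta$ consist of the simple roots whose coroots occur in it with a nonintegral coefficient. This is the set of simple roots of the Levi subgroup $L_z$ which appears in Borel-Friedman-Morgan \cite{BFM} and which, as shown in \cite{Shu2}, controls the most singular locus of $\Ch_z(\Pi,G)$. Dually, represent a character $\chi$ of $Z_G$ by a weight, and let $J(\chi)\subset\Delta$ consist of the simple roots that occur in it with a nonintegral coefficient. We call the pair $(z,\chi)$ \emph{primitive} if
$$
I(z)\cup J(\chi)=\Delta.
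$$
This condition is symmetric under Langlands duality. Each $\chi$ defines a Brauer class on a large open subset of $\Ch_z(\Pi,G)$, and we say that $\Lambda$ has \emph{weight} $\chi$ if its Brauer class agrees with this one topologically; see Definition \ref{Defn-weight}.

\begin{ThmA}\label{Thm-B}
Suppose that $(G,g)\ne(\SL_2,2)$, and let $\Lambda$ be a twisted noncommutative resolution of $\Ch_z(\Pi,G)$ satisfying $(S_4)$. Then $\Lambda$ has a weight, and the pair $(z,\chi)$ is primitive for every weight $\chi$ of $\Lambda$. The primitive pairs are the following.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$G$ & $(z,\chi)$\\
\hline
$\SL_n$ & the orders of $z$ and $\chi$ have least common multiple $n$\\
\hline
$\Sp_4$ & $z\ne1$ and $\chi\ne1$\\
\hline
\end{tabular}
\end{center}
\end{ThmA}

\begin{CorA}\label{Cor-C}
Suppose that $(G,g)\ne(\SL_2,2)$. Then $\Ch_z(\Pi,G)$ has an untwisted noncommutative crepant resolution if and only if it is smooth, that is, if and only if $G=\SL_n$ and $z$ has order $n$.
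\end{CorA}

For $\SL_n$, if $z$ and $\chi$ correspond to $d,w\in\Z/n$, then primitivity reads $\gcd(n,d,w)=1$. This is the form of the hypothesis under which the categorical resolutions of \cite{PT1,PT2} are constructed, and Theorem \ref{Thm-B} shows that it is necessary for resolutions by algebras. We do not prove the converse of Theorem \ref{Thm-B}. In particular, the twisted problem for $\Ch_{-1}(\Pi,\Sp_4)$, the only remaining case outside type $A$, is left open here.

Let us indicate where the obstruction comes from. Along the stratum attached to a maximal Levi subgroup, the transversal singularity is a Hamiltonian reduction of a vector space by $\mathbb{G}_m$. Its familiar noncommutative crepant resolutions are indexed by intervals of weights of a fixed length, and in our situation this length is even. If the monodromy of the stratum inverts $\mathbb{G}_m$, then no such interval is preserved, unless a Brauer class shifts the centre of symmetry by one half. This observation is not a proof, because there are other resolutions and we have no classification of them. We avoid the classification by means of the following statement, which has nothing to do with character varieties.

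\begin{ThmA}\label{Thm-D}
Let $\tilde R$ be a complete Noetherian local $\C$-algebra with residue field $\C$, and let $t\in\tilde R$ be a nonzerodivisor such that $R=\tilde R/(t)$ is a normal domain. Let $M\ne0$ be a finitely generated reflexive $R$-module, locally free outside a closed subset of codimension at least four, such that $\End_R(M)$ satisfies $(S_4)$ and has finite global dimension. Let $\gamma$ be a $\C$-algebra automorphism of $\tilde R$ of prime power order with $\gamma(t)=t$ and $\gamma^*M\cong M$. Then the fixed point scheme of $\gamma$ meets $\Spec\tilde R[1/t]$.
\end{ThmA}

When $(z,\chi)$ is not primitive, we find in \S\ref{sec-prim} a representation whose stabiliser contains a Weyl group element of prime order that fixes no nonzero vector in a Cartan subalgebra. Nearby, the character variety is \'etale locally a Hamiltonian reduction by a torus, which we deform by moving the level of the moment map. Combining the Weyl group element with suitable scalings gives an automorphism $\gamma$ with no fixed point outside the special fibre. On the other hand, the module underlying a noncommutative resolution is rigid, and this forces it to be $\gamma$-invariant.

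Some ingredients are standard. Obstructions to noncommutative crepant resolutions of complete intersections were found by Dao \cite{Dao}, and Grothendieck groups were used as obstructions in \cite{DITV}. The passage from depth to rigidity, and to the deformation of modules, is used in \cite{Dao,Hara}. The last part of the proof of Theorem \ref{Thm-D} is modelled on the localisation theorem in equivariant $K$-theory \cite{Seg}. Proposition \ref{Prop-Br} is a topological variant of the Brauer group computations in \cite{BH,BBS}.

\section{Preliminaries}\label{sec-pre}

Except in the proof of Theorem \ref{Thm-A}, the group $G$ is simply connected and almost simple, $G_{ad}=G/Z_G$, and $(G,g)\ne(\SL_2,2)$. We write $X=\Ch_z(\Pi,G)$. A linearly reductive group need not be connected.

\subsection{Depth}\label{subsec-depth}\hfill

We also use twisted noncommutative resolutions of normal complex spaces, defined in the same way, with $(S_4)$ imposed on every stalk. Condition $(S_4)$ is preserved by analytification and completion, which are flat with regular fibres. Finite global dimension is preserved as well, since for a finite algebra over a Noetherian local ring it is detected by the extension groups between simple modules.

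We need two theorems on coherent analytic sheaves. Let $\Omega$ be a normal complex space and let $\Omega^*\subset\Omega$ be the complement of an analytic subset of codimension at least four.
\begin{itemize}
\item[(A1)] If $\Omega$ is Stein and $\mathcal F$ is a torsion free coherent sheaf satisfying $(S_4)$, then $H^1(\Omega^*,\mathcal F)=H^2(\Omega^*,\mathcal F)=0$; see \cite[Theorem 1.14]{ST}.
\item[(A2)] If $\Omega^*$ is smooth, then the direct image in $\Omega$ of a holomorphic vector bundle on $\Omega^*$ is coherent, and hence reflexive; see \cite{Siu}.
\end{itemize}
The analogue of (A1) for an affine Noetherian scheme is the usual depth criterion for the vanishing of local cohomology.

\begin{Lem}\label{Lem-Az}
A twisted noncommutative resolution of a complex manifold which satisfies $(S_4)$ is Azumaya outside an analytic subset of codimension at least five.
\end{Lem}
\begin{proof}
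By the Auslander-Buchsbaum formula, $\Lambda$ is locally free outside such a subset. There, $\Lambda\otimes\Lambda^{op}\to\cEnd(\Lambda)$ is a map of vector bundles of the same rank. It is invertible in codimension one, and therefore invertible.
\end{proof}

\subsection{Local models}\label{subsec-local}\hfill

The variety $\Rep_z(\Pi,G)$ is a finite \'etale cover, with group $Z_G^{2g}$, of a connected component of $\Hom(\Pi,G_{ad})$. We write $\bar\rho$ for the image of $\rho$. By \cite{HSS,Shu1}, the variety $X$ has dimension $(2g-2)\dim G$ and has rational singularities. In particular, it is normal and Cohen-Macaulay.

Let $\rho$ have a closed orbit, and put $H=\Stab_G(\rho)$ and $\fh=\Lie H$. The space $V=H^1(\Pi,\fg)$ is a symplectic $H$-module. Denote its quadratic moment map by $\mu$. The theorem of Goldman-Millson and Simpson on quadratic singularities (\cite{GM}, \cite[\S10]{Sim}; see also \cite[\S7]{HSS}) takes the following form.
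\begin{itemize}
\item[(LM)] A saturated analytic neighbourhood of $G\rho$ is $G$-equivariantly isomorphic to $G\times^H\mathcal N$, where $\mathcal N$ is a saturated analytic neighbourhood of $0$ in $\mu^{-1}(0)$.
\end{itemize}
Here the formal equivariant isomorphism of slices is made convergent by equivariant Artin approximation \cite{BM}, and is then extended from an invariant ball to its saturation \cite{Hei}. The same statement holds for $\Hom(\Pi,G_{ad})$.

The cohomology $H^*(\Pi,\fg)$ is computed by a complex of $H$-modules $\fg\to\fg^{2g}\to\fg$, and $H^0\cong H^2\cong\fh$. Hence $V\cong\fh^2\oplus\fg^{2g-2}$. A complex symplectic module over a linearly reductive group is determined by the underlying module, so that
\begin{equation}\label{eq-V}
V\cong T^*(\fh\oplus\fg^{g-1}).
\end{equation}

Let $X^{\gd}\subset X$ be the \emph{good locus}, consisting of the closed orbits for which $\bar\rho$ has trivial stabiliser in $G_{ad}$. It is open and smooth, the group $Z_G^{2g}$ acts freely on it, and its inverse image $\Rep^{\gd}$ is a principal $G_{ad}$-bundle over it.

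\begin{Lem}\label{Lem-codim}
The complement of $X^{\gd}$ has codimension at least four.
\end{Lem}
\begin{proof}
Let $H\subset G_{ad}$ be a nontrivial stabiliser of a point with closed orbit, and put $r=\dim\fh^H$. By (LM) and (\ref{eq-V}), applied to $G_{ad}$, the corresponding Luna stratum has dimension $\dim V^H$ and codimension
$$
c=(2g-2)(\dim\fg-\dim\fg^H)-2r.
$$
Since $H$ contains a nontrivial semi-simple element, we have $\dim\fg-\dim\fg^H\ge2$. This settles the case $r=0$, and also the case $G=\SL_2$, where $g\ge3$ and $r\le1$. Otherwise, $\fg^H$ lies in the centraliser of $\fh^H$, which is a Levi subalgebra. Up to conjugation, it misses at least $r$ simple roots as well as the highest root. Thus $c\ge2(2r+2)-2r\ge6$.
\end{proof}

\subsection{Brauer classes}\label{subsec-Br}\hfill

An Azumaya algebra $\cA$ on a complex manifold has a class in $H^2(\cO^*)$. Its image $\delta(\cA)$ in $H^3(-,\Z)$ under the exponential sequence is torsion. For a character $\chi$ of $Z_G$, choose a nonzero $G$-module $E_\chi$ on which $Z_G$ acts by $\chi$. The $G_{ad}$-algebra $\End(E_\chi)$ descends along $\Rep^{\gd}\to X^{\gd}$ to an Azumaya algebra $\cA_\chi$.

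\begin{Prop}\label{Prop-Br}
Every torsion class in $H^3(X^{\gd},\Z)$ is of the form $\delta(\cA_\chi)$.
\end{Prop}
\begin{proof}
The stack $\mathcal X=[\Rep^{\gd}/G]$ is a $Z_G$-gerbe over $X^{\gd}$. We have $H^1(BZ_G,\Z)=0$ and $H^2(BZ_G,\Z)=\Hom(Z_G,\C^*)$, and the transgression of $\chi$ is $\pm\delta(\cA_\chi)$. By the Serre spectral sequence, these classes form the kernel of $H^3(X^{\gd},\Z)\to H^3(\mathcal X,\Z)$. It therefore suffices to show that $H^3(\mathcal X,\Z)$ is torsion free, or equivalently that $H_2(\mathcal X,\Z)$ is.

Let $\mathcal B$ be the stack of $z$-twisted $G$-bundles on the Riemann surface \cite{BLS}. Let $\mathcal B^{\gd}$ be the open substack where the associated $G_{ad}$-bundle is stable and has no nontrivial automorphism. Nonabelian Hodge theory identifies $\mathcal X$ topologically with the smooth stack of $z$-twisted Higgs bundles satisfying the same two conditions. The latter contains the vector bundle $T^*\mathcal B^{\gd}$ as an open substack. By \cite[Theorem II.6]{Fal}, the complement of this substack and the complement of $\mathcal B^{\gd}$ in $\mathcal B$ both have codimension at least two. It follows that $H_2(\mathcal X,\Z)\cong H_2(\mathcal B,\Z)$.

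Finally, $\mathcal B$ has the homotopy type of the space of sections of a bundle over the surface with fibre $BG$; see \cite[\S2]{AB}. Since $BG$ is $3$-connected and $\pi_4(BG)=\Z$, this space is simply connected with $\pi_2=\Z$. Hence $H_2(\mathcal B,\Z)=\Z$.
\end{proof}

Removing an analytic subset of codimension at least four from a complex manifold does not change $H^3(-,\Z)$. By Lemma \ref{Lem-Az}, the following definition makes sense.

\begin{Defn}\label{Defn-weight}
Let $D$ be a polydisc, possibly a point, and let $\Lambda$ be a twisted noncommutative resolution of $X^{\gd}\times D$ satisfying $(S_4)$. We call $\chi$ a \emph{weight} of $\Lambda$ if $\delta(\Lambda)=\delta(\cA_\chi)$ in $H^3(X^{\gd},\Z)$.
\end{Defn}

By Proposition \ref{Prop-Br}, a weight always exists. If $\Lambda$ is untwisted, then the trivial character is a weight.

\section{Primitive pairs}\label{sec-prim}

We list the primitive pairs in \S\ref{subsec-table}. To each of the other pairs we attach, in \S\ref{subsec-rho}, the representation near which the obstruction will be found.

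\subsection{The sets $I(z)$ and $J(\chi)$}\label{subsec-table}\hfill

Fix a maximal torus $T\subset G$ with Weyl group $W$. For a standard Levi subgroup $L$, let $\Delta_L\subset\Delta$ be its set of simple roots. The group $Z_L/Z_G$ is connected, being the centre of a Levi subgroup of an adjoint group. Thus $Z_L=Z_L^\circ Z_G$.

\begin{Lem}\label{Lem-IJ}
If $I(z)\subset\Delta_L$, then $z\in[L,L]$. If $J(\chi)\subset\Delta_L$, then $\chi$ is trivial on $Z_L^\circ\cap Z_G$.
\end{Lem}
\begin{proof}
The first assertion is \cite[Lemma 3.1]{Shu2}: after subtracting an element of the coroot lattice, $z$ is represented by a rational combination of coroots of $L$. In the same way, $\chi$ is the restriction of a character of $T$ which is a rational combination of roots of $L$. Such a character is trivial on the torus $Z_L^\circ$.
\end{proof}

\begin{Prop}\label{Prop-list}
The primitive pairs are those listed in Theorem \ref{Thm-B}.
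\end{Prop}
\begin{proof}
We read the two sets from the inverse Cartan matrix, with Bourbaki's labelling. For $\SL_n$, let $d$ and $d'$ be the orders of $z$ and $\chi$. Then $I(z)=\{\alpha_i\mid d\nmid i\}$ and $J(\chi)=\{\alpha_i\mid d'\nmid i\}$, which gives the first line of the list. For the other types, $I(1)=J(1)=\emptyset$, and the sets for nontrivial $z$ and $\chi$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Type & $I(z)$ & $J(\chi)$\\
\hline
$B_\ell$ & $\{\alpha_\ell\}$ & $\{\alpha_i\mid i\text{ odd}\}$\\
\hline
$C_\ell$ & $\{\alpha_i\mid i\text{ odd}\}$ & $\{\alpha_\ell\}$\\
\hline
$D_\ell$, $\ell\ge4$ & \multicolumn{2}{c|}{subsets of $\{\alpha_i\mid i\text{ odd}\}\cup\{\alpha_{\ell-1},\alpha_\ell\}$}\\
\hline
$E_6$ & \multicolumn{2}{c|}{$\{\alpha_1,\alpha_3,\alpha_5,\alpha_6\}$}\\
\hline
$E_7$ & \multicolumn{2}{c|}{$\{\alpha_2,\alpha_5,\alpha_7\}$}\\
\hline
\end{tabular}
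\end{center}
The union misses $\alpha_2$ in types $B_\ell$ and $C_\ell$ with $\ell\ge3$, in type $D_\ell$ and in type $E_6$. It misses $\alpha_1$ in type $E_7$. The centre is trivial in types $E_8$, $F_4$ and $G_2$. In type $B_2=C_2$, the union is $\Delta$ exactly when $z$ and $\chi$ are both nontrivial.
\end{proof}

\subsection{The representation attached to a nonprimitive pair}\label{subsec-rho}\hfill

An automorphism of a nonzero vector space will be called \emph{elliptic} if it fixes no nonzero vector.

\begin{Lem}\label{Lem-Levi}
Suppose that $(z,\chi)$ is not primitive. Then there is a proper standard Levi subgroup $L$ with $I(z)\cup J(\chi)\subset\Delta_L$, and an element $w\in W$ with $w(\Delta_L)=\Delta_L$, such that $w$ acts on $\Lie Z_L$ as an elliptic automorphism of prime order.
\end{Lem}
\begin{proof}
\textit{Type $A$.} The least common multiple $e$ of the orders of $z$ and $\chi$ is a proper divisor of $n$. Let $p$ be a prime dividing $n/e$. We take for $L$ the block diagonal subgroup with $p$ blocks of size $n/p$, and for $w$ the cyclic permutation of the blocks.

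\textit{Other types.} Let $w_0\in W$ be the longest element. There is a simple root $\alpha\notin I(z)\cup J(\chi)$ with $w_0(\alpha)=-\alpha$. Indeed, $w_0=-1$ except in types $D_{2m+1}$ and $E_6$, where we can take $\alpha=\alpha_2$. Put $\Delta_L=\Delta\setminus\{\alpha\}$ and $w=w_{0,L}w_0$, where $w_{0,L}$ is the longest element for $L$. Then $w$ preserves $\Delta_L$ and acts by $-1$ on the line $\Lie Z_L$.
\end{proof}

\begin{Prop}\label{Prop-rho}
Suppose that $(z,\chi)$ is not primitive. Then there is a $\rho_0\in\Rep_z(\Pi,G)$ with a closed orbit, and a nontrivial torus $S$ in $H=\Stab_G(\rho_0)$, such that
\begin{itemize}
\item[(i)] $C_H(S)=SZ_G$, and $\chi$ is trivial on $S\cap Z_G$;
\item[(ii)] some $n\in N_H(S)$ acts on $\Lie S$ as an elliptic automorphism of prime order;
\item[(iii)] the point of $X$ defined by $\rho_0$ has trivial stabiliser in $Z_G^{2g}$.
\end{itemize}
\end{Prop}
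\begin{proof}
Take $L$ and $w$ as in Lemma \ref{Lem-Levi}, and put $S=Z_L^\circ$. Fix a pinning of $L$. Multiplying a representative of $w$ by an element of $T$, we obtain a representative $n\in N_G(T)$ that preserves the pinning. Let $F$ be the centraliser of $n$ in $[L,L]$. Since $[L,L]$ is simply connected, $F$ is connected and reductive \cite[\S8]{St}. It contains the principal three-dimensional subgroup defined by the pinning, whose centraliser in $L$ is $Z_L$ \cite{Kos}. Hence $C_L(F)=Z_L$, and $F$ is semi-simple. (If $L=T$, then $F$ is trivial and these assertions are clear.) By Lemma \ref{Lem-IJ}, we have $z\in F$.

Choose $A_1,B_1\in F$ generating a Zariski dense subgroup. Every element of $F$ is a commutator \cite{Ree}, so there are $A_2,B_2\in F$ with $[A_2,B_2]=[A_1,B_1]^{-1}z$. Set the remaining entries equal to $1$. The resulting $\rho_0$ has Zariski dense image in $F$. Its orbit is therefore closed, and $H=C_G(F)$.

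The group $H$ contains $S$ and $n$, and $C_H(S)=H\cap L=Z_L=SZ_G$. Together with Lemmas \ref{Lem-IJ} and \ref{Lem-Levi}, this proves (i) and (ii). If a $Z_G^{2g}$-translate of $\rho_0$ equals $h\rho_0h^{-1}$, then $[h,F]\subset Z_G$. As $F$ is connected, $[h,F]=1$, and the translation is trivial.
\end{proof}

\section{A fixed point theorem}\label{sec-fixed}

This section proves Theorem \ref{Thm-D}, whose notation we keep. Let $\Gamma$ be the group generated by $\gamma$. We may assume that it is a nontrivial cyclic $p$-group. Replacing $M$ by $\bigoplus_{\sigma\in\Gamma}\sigma^*M\cong M^{\oplus|\Gamma|}$ changes $\Lambda=\End_R(M)$ by a Morita equivalence. So we may also assume that $M$ is $\Gamma$-equivariant.

\subsection{Deforming the algebra}\hfill

\begin{Lem}\label{Lem-deform}
There is a finite $\Gamma$-equivariant $\tilde R$-algebra $\tilde\Lambda$, on which $t$ is a nonzerodivisor, with an equivariant isomorphism $\tilde\Lambda/t\tilde\Lambda\cong\Lambda$.
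\end{Lem}
\begin{proof}
Let $U\subset\Spec R$ be the locus where $M$ is locally free, and put $M_0=M|_U$. By $(S_4)$,
$$
H^0(U,\cEnd M_0)=\Lambda,\qquad H^1(U,\cEnd M_0)=H^2(U,\cEnd M_0)=0.
$$
Let $U_k\subset\Spec\tilde R/(t^{k+1})$ be the open subscheme with the same points as $U$. The ideal of $U_{k-1}$ in $U_k$ is equivariantly isomorphic to $\cO_U$. The obstruction to extending an equivariant lift of $M_0$ from $U_{k-1}$ to $U_k$ thus lies in $H^2(U,\cEnd M_0)^\Gamma=0$. We obtain compatible equivariant vector bundles $M_k$ on the $U_k$.

Put $\Lambda_k=H^0(U_k,\cEnd M_k)$. Each $\cEnd M_k$ is an iterated extension of copies of $\cEnd M_0$, so its first cohomology vanishes. Hence the restriction maps $\Lambda_k\to\Lambda_{k-1}$ are surjective, and there are exact sequences
$$
0\longrightarrow\Lambda_{k-1}\stackrel{t}{\longrightarrow}\Lambda_k\longrightarrow\Lambda\longrightarrow0.
$$
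The limit $\tilde\Lambda=\varprojlim\Lambda_k$ is $t$-adically separated, has no $t$-torsion, and reduces to $\Lambda$. It is finite over $\tilde R$ because $\tilde R$ is complete.
\end{proof}

\subsection{Grothendieck groups}\hfill

Consider the skew group algebra $A=\tilde\Lambda\rtimes\Gamma$. It is finite over the complete local ring $\tilde R^\Gamma$, and $t$ is central in it. We write $G_0$ for the Grothendieck group of finitely generated modules.

\begin{Lem}\label{Lem-G0}
The group $G_0(A)$ is free on the classes of the indecomposable projective modules, and the localisation map $G_0(A)\to G_0(A[1/t])$ is an isomorphism.
\end{Lem}
\begin{proof}
The algebra $A/tA=\Lambda\rtimes\Gamma$ has finite global dimension, as $|\Gamma|$ is invertible. Since $t$ is a central nonzerodivisor in the Jacobson radical, $A$ has finite global dimension too. The first assertion follows from the Krull-Schmidt theorem. For the second, consider the exact sequence
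$$
G_0(A/tA)\longrightarrow G_0(A)\longrightarrow G_0(A[1/t])\longrightarrow0.
$$
The first group is generated by projective $A/tA$-modules. These are of the form $P/tP$ with $P$ projective over $A$, and $[P/tP]=[P]-[P]=0$ in $G_0(A)$.
\end{proof}

Fix a character $\omega$ of $\Gamma$ of order $p$. For an $A$-module $N$, let $N\otimes\omega$ be the module obtained by multiplying the action of $\Gamma$ by $\omega$.

\begin{Lem}\label{Lem-twist}
Suppose that $\gamma$ has no fixed point on $\Spec\tilde R[1/t]$. Then $N\otimes\omega\cong N$ for every simple $A$-module $N$.
\end{Lem}
\begin{proof}
We first claim that for every prime $\mathfrak q$ of $B=\tilde R^\Gamma[1/t]$, there is an $f\in\tilde R$ with $\gamma(f)=\omega(\gamma)f$ and $f^p\notin\mathfrak q$. Choose a point $x:\tilde R\to K$ over $\mathfrak q$, with $K$ algebraically closed. Its stabiliser is a proper subgroup of the cyclic $p$-group $\Gamma$, and so lies in the kernel of $\omega$. Hence there is a nowhere vanishing $K$-valued function of weight $\omega$ on the orbit of $x$. The algebra $\tilde R\otimes_\C K$ surjects equivariantly onto the functions on this orbit. Its component of weight $\omega$ is spanned by elements of $\tilde R$, and one of them does not vanish at $x$. This proves the claim.

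Let $N$ be a finitely generated $A[1/t]$-module annihilated by $\mathfrak q$. Multiplication by $f$ is an $A$-linear map $N\otimes\omega\to N$. Its kernel and cokernel are annihilated by $\mathfrak q$ and $f^p$. Thus $[N\otimes\omega]-[N]$ is a combination of classes of modules whose supports in $\Spec B$ have dimension less than $\dim B/\mathfrak q$. Every finitely generated module has a finite filtration whose subquotients are annihilated by primes in its support. It follows that twisting by $\omega$ is a unipotent operator on $G_0(A[1/t])$.

This operator has finite order, and the group is torsion free by Lemma \ref{Lem-G0}. So it is the identity. By the same lemma, it fixes the isomorphism class of each indecomposable projective $A$-module, and therefore that of each simple one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-D}]
Suppose that $\gamma$ has no fixed point on $\Spec\tilde R[1/t]$. Let $N$ be a simple $\Lambda$-module with $\gamma^*N\cong N$. As $\Gamma$ is cyclic, a rescaling of the isomorphism makes $N$ into a $\Lambda\rtimes\Gamma$-module. Any $\Lambda$-linear automorphism of $N$ is a scalar, so $N\otimes\omega\not\cong N$. This contradicts Lemma \ref{Lem-twist}.

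Hence $\Gamma$ permutes the isomorphism classes of simple $\Lambda$-modules without fixed points. The same holds for the indecomposable projective modules, which form a basis of $G_0(\Lambda)$. All orbits in this basis thus have size divisible by $p$.

Let $\operatorname{len}:G_0(\Lambda)\to\Z$ be the length at the generic point of $\Spec R$. It is $\Gamma$-invariant, so its value on any $\Gamma$-invariant class is divisible by $p$. But the $\Lambda$-module $M$ is equivariant, and $\operatorname{len}[M]=1$, since generically $M$ is the simple module over a matrix algebra. This is a contradiction.
\end{proof}

\section{Nonexistence of resolutions}\label{sec-nonex}

The invariance of $M$ required in Theorem \ref{Thm-D} is supplied by \S\ref{subsec-flow}. We treat linear Hamiltonian reductions in \S\ref{subsec-Ham}, and return to character varieties in \S\ref{subsec-proofs}.

\subsection{Invariance under flows}\label{subsec-flow}\hfill

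\begin{Lem}\label{Lem-flow}
Let $M$ be a reflexive coherent sheaf on a normal complex space $Y$, locally free outside an analytic subset of codimension at least four, such that $\cEnd M$ satisfies $(S_4)$. Let $\phi_s$ be the local flow of a holomorphic vector field $\xi$ near $y\in Y$. Then the germs of $\phi_s^*M$ and $M$ at $y$ are isomorphic for all small $s$.
\end{Lem}
\begin{proof}
Let $\Omega$ be a Stein neighbourhood of $y$, and let $\Omega^*\subset\Omega$ be the locus where $M$ is locally free. On $\Omega^*$, the operators on $M$ that satisfy the Leibniz rule with respect to $\xi$ form a torsor under $\cEnd M$. By (A1), this torsor has a section, which extends to $\Omega$ by reflexivity. Consequently, the pullback $\mathcal M$ of $M$ under $(y',s)\mapsto\phi_s(y')$ carries an operator $\nabla$ lifting $\partial_s$.

Choose a column $e$ of generators of $\mathcal M$ at $(y,0)$, and write $\nabla e=Pe$ for a matrix $P$. Solving $\partial_sQ=-QP$ with $Q|_{s=0}=1$ and replacing $e$ by $Qe$, we may assume that $\nabla e=0$. The module of relations among these generators is then stable under $\partial_s$. It is also closed in the Krull topology. Hence, together with a relation $r$, it contains
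$$
r|_{s=0}=\sum_{j\ge0}\frac{(-s)^j}{j!}\,\partial_s^jr,
$$
and likewise all the Taylor coefficients of $r$ in $s$. So it is generated by relations that do not depend on $s$. This means that $\mathcal M$ is isomorphic near $(y,0)$ to the pullback of $M$ under the projection.
\end{proof}

In particular, if $\xi$ vanishes at $y$, then the germ of $M$ at $y$ is invariant under the whole one-parameter group generated by $\xi$.

\subsection{Hamiltonian reductions}\label{subsec-Ham}\hfill

Let $H$ be a linearly reductive group, let $Z\subset H$ be a finite central subgroup, and let $U$ be an $H/Z$-module. Let $\mu$ be the moment map of $T^*(\fh\oplus U)$, and put $Y_H=\mu^{-1}(0)\ds H$. Let $Y_H^{\gd}$ be the smooth open subset of closed orbits with stabiliser $Z$. We assume that the scheme $Y_H$ is normal and that the complement of $Y_H^{\gd}$ has codimension at least four. A nonzero $H$-module $E$ on which $Z$ acts by a character $\chi$ defines, as in \S\ref{subsec-Br}, an Azumaya algebra $\cA_E$ on $Y_H^{\gd}$.

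\begin{Thm}\label{Thm-local}
Let $S\subset H$ be a nontrivial torus with $C_H(S)=SZ$. Suppose that $\chi$ is trivial on $S\cap Z$, and that some $n\in N_H(S)$ acts on $\fs=\Lie S$ as an elliptic automorphism of prime order $p$. Then no analytic neighbourhood $\Omega$ of the vertex of $Y_H$ has a twisted noncommutative resolution $\Lambda$ which satisfies $(S_4)$ and is Morita equivalent to $\cA_E$ outside an analytic subset of codimension at least four.
\end{Thm}
\begin{proof}
Suppose that $\Lambda$ exists. Let $\Omega^*\subset\Omega\cap Y_H^{\gd}$ be an open subset, with analytic complement of codimension at least four, on which there is an invertible $\Lambda$-$\cA_E$-bimodule $\mathcal G$.

\textit{Step 1. Reduction to the torus.} Identify $\fh^*$ with $\fh$ by an invariant form. Note that $S$ is a maximal torus of $H^\circ$, and write $\fh=\fs\oplus\fr$, where $\fr$ is the sum of the root spaces. For $x,y\in\fh$ and $v\in T^*U$, we have
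$$
\mu(x,y,v)=[x,y]+\nu(v)+\nu'(v),
$$
where $\nu$ and $\nu'$ are the components in $\fs$ and $\fr$ of the moment map of $T^*U$. Put
$$
Y=\fs\times\fs\times\big(\nu^{-1}(0)\ds S\big).
$$
Let $\fs^\circ\subset\fs$ be the set of elements whose stabiliser in $H$ is $SZ$. It is the complement of finitely many proper subspaces. Let $Y^\circ\subset Y$ be the open subset where the first coordinate lies in $\fs^\circ$.

For $x\in\fs^\circ$, the operator $\ad x$ is invertible on $\fr$. Therefore, the map
$$
(x,y,v)\longmapsto\big(x,\ y-(\ad x)^{-1}\nu'(v),\ v\big)
$$
is an $N_H(S)$-equivariant isomorphism from $\fs^\circ\times\fs\times\nu^{-1}(0)$ onto the subscheme of $\mu^{-1}(0)$ where $x\in\fs^\circ$. The set $H\cdot\fs^\circ\cong H\times^{N_H(S)}\fs^\circ$ is open and saturated in $\fh$, and the finite group $N_H(S)/SZ$ acts freely on $\fs^\circ$. We thus obtain an \'etale morphism
$$
q:Y^\circ\longrightarrow Y_H,\qquad q\circ n=q.
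$$
Over $q^{-1}(Y_H^{\gd})$, the principal $H/Z$-bundle $\mu^{-1}(0)$ is reduced to the group $SZ/Z$, compatibly with $n$.

\textit{Step 2. An invariant module.} By assumption, $\chi$ extends to a character $\tilde\chi$ of $SZ$ that is trivial on $S$. This character is invariant under $n$. The $SZ/Z$-module $E\otimes\tilde\chi^{-1}$ defines a vector bundle $\mathcal F$ on $q^{-1}(Y_H^{\gd})$ with $\cEnd\mathcal F=q^*\cA_E$. The action of $n$ on $E$ gives an isomorphism $n^*\mathcal F\cong\mathcal F$. By (A2), the vector bundle $q^*\mathcal G\otimes_{q^*\cA_E}\mathcal F$ on $q^{-1}(\Omega^*)$ extends to a reflexive coherent sheaf $M$ on $q^{-1}(\Omega)$. By reflexivity,
\begin{equation}\label{eq-M}
\cEnd M\cong q^*\Lambda,\qquad n^*M\cong M.
\end{equation}
As $q$ is \'etale, $\cEnd M$ satisfies $(S_4)$ and its stalks have finite global dimension.

Let $\mathbb B\subset\fs$ be a small $n$-invariant ball about the origin. For $x\in\mathbb B\cap\fs^\circ$, the point $(x,0,0)$ lies in $q^{-1}(\Omega)$. Let $M_x$ be the germ of $M$ at this point, transported to the origin of $Y$ by translation in the first coordinate. By Lemma \ref{Lem-flow}, applied to constant vector fields, the isomorphism class of $M_x$ is constant along every line segment in $\mathbb B\cap\fs^\circ$. This open set is connected, so all the $M_x$ are isomorphic to a single germ $M_0$. By (\ref{eq-M}), we have $n^*M_{nx}\cong M_x$, and hence $n^*M_0\cong M_0$.

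For $a,b\in\C^*$, let $\tau_{a,b}$ be the automorphism of $Y$ that multiplies $U$ by $a$ and $U^*$ by $b$. These automorphisms form a connected group fixing the origin. By Lemma \ref{Lem-flow} again,
\begin{equation}\label{eq-inv}
(n\tau_{a,b})^*M_0\cong M_0\quad\text{for all $a,b\in\C^*$.}
\end{equation}

\textit{Step 3. A deformation.} The weights of $S$ on $U$ span $\fs^*$, since $SZ/Z$ acts freely somewhere on $\nu^{-1}(0)$. In a weight basis, $\nu$ is the composite of the flat map $(u,u^*)\mapsto(u_iu_i^*)_i$ with a surjective linear map. So $\nu$ is flat, and so is the induced map $T^*U\ds S\to\fs$.

Choose an eigenvector $\eta\in\fs$ of $\Ad(n)$. Its eigenvalue $\zeta$ is a $p$-th root of unity. Put
$$
\tilde Y=\fs\times\fs\times\big(\nu^{-1}(\C\eta)\ds S\big),
$$
and define a function $t$ on $\tilde Y$ by $\nu=t\eta$. Then $t$ is a nonzerodivisor, and its zero scheme is $Y$.

Let $a$ be a primitive $p^3$-th root of unity. Then $b=(a\zeta)^{-1}$ is one as well. Define $\gamma=n\tau_{a,b}$ on $\fs\times\fs\times T^*U$. We have
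$$
\nu(\gamma v)=ab\,\Ad(n)\nu(v)=\zeta^{-1}\Ad(n)\nu(v).
$$
Therefore $\gamma$ acts on $\tilde Y$ and fixes $t$.

\textit{Step 4. The fixed points of $\gamma$.} We have $n^p\in C_H(S)=SZ$, and the image of $n^p$ in the torus $SZ/Z$ is fixed by $n$. By ellipticity, the product of the $p$ conjugates of any element of this torus under the powers of $n$ is trivial. So the fixed elements are $p$-torsion, and $n^{p^2}\in Z$. Since $n$ commutes with $\tau_{a,b}$, the order of $\gamma$ divides $p^3$.

Consider a closed point of $\tilde Y$ fixed by $\gamma$. Its last coordinate is a closed orbit $Sv$, with $v=(u,u^*)$ and $s\gamma v=v$ for some $s\in S$. That is,
$$
snu=a^{-1}u,\qquad snu^*=b^{-1}u^*.
$$
By ellipticity, the homomorphism $s'\mapsto s'ns'^{-1}n^{-1}$ of $S$ is surjective, so $sn$ is conjugate to $n$. Its eigenvalues on $T^*U$ are thus $p^2$-th roots of unity, whereas $a$ and $b$ are not. It follows that $v=0$. Hence $t$ vanishes at every fixed point, and a power of $t$ lies in the ideal of the fixed point scheme.

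Let $\tilde R$ be the complete local ring of $\tilde Y$ at the origin. Then $\tilde R/(t)$ is normal, being isomorphic to a complete local ring of $Y_H$. By (\ref{eq-M}) and (\ref{eq-inv}), the completion of $M_0$ satisfies the hypotheses of Theorem \ref{Thm-D}. But $\gamma$ has no fixed point on $\Spec\tilde R[1/t]$, a contradiction.
\end{proof}

\subsection{Character varieties}\label{subsec-proofs}\hfill

Let $X^{\mathrm{free}}\subset X$ be the open subset on which $Z_G^{2g}$ acts freely. It contains $X^{\gd}$.

\begin{Prop}\label{Prop-main}
Let $D$ be a polydisc of dimension $2k\ge0$, and let $\Lambda$ be a twisted noncommutative resolution of the complex space $X^{\mathrm{free}}\times D$ satisfying $(S_4)$. If $\chi$ is a weight of $\Lambda$, then $(z,\chi)$ is primitive.
\end{Prop}
\begin{proof}
Suppose otherwise, and take $\rho_0$, $H$, $S$ and $n$ as in Proposition \ref{Prop-rho}. The point $x_0\in X$ defined by $\rho_0$ lies in $X^{\mathrm{free}}$. By (LM) and (\ref{eq-V}), a Stein neighbourhood $\Omega$ of $(x_0,0)$ is identified with a neighbourhood of the vertex of $Y_H$, where
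$$
Z=Z_G,\qquad U=\fg^{g-1}\oplus\C^k,
$$
and $H$ acts trivially on $\C^k$. This identification carries $\cA_\chi$ to $\cA_E$, with $E=E_\chi|_H$. Since $Y_H$ is a cone, the standing assumptions of \S\ref{subsec-Ham} can be checked near the vertex. They follow from the normality of $X$ and Lemma \ref{Lem-codim}.

Let $\Omega^*$ be the subset of $\Omega\cap(X^{\gd}\times D)$ where $\Lambda$ is Azumaya. Its complement has codimension at least four, by Lemmas \ref{Lem-Az} and \ref{Lem-codim}. As $\Omega$ is Cohen-Macaulay, (A1) gives $H^2(\Omega^*,\cO)=0$. The map $H^2(\Omega^*,\cO^*)\to H^3(\Omega^*,\Z)$ is therefore injective. Since $\delta(\Lambda)=\delta(\cA_\chi)$, the two algebras are Morita equivalent on $\Omega^*$. This contradicts Theorem \ref{Thm-local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-B}]
Combine Propositions \ref{Prop-Br}, \ref{Prop-list} and \ref{Prop-main}, with $D$ a point.
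\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-C}]
An untwisted resolution has weight $1$, and $(z,1)$ is primitive only if $G=\SL_n$ and $z$ has order $n$. In that case every $z$-twisted representation is irreducible, with stabiliser $Z_G$, and $X$ is smooth. If $X$ is smooth, then $\cO_X$ is a noncommutative crepant resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-A}]
Denote the given reductive group by $G_0$. Choose a central isogeny $G\times G'\to G_0$ with kernel $K$, where $G$ is simply connected, almost simple and not of type $A$ or $B_2$, and $G'$ is the product of a torus and a simply connected semi-simple group. Lifting the generators of $\Pi$, we see that every connected component of $\Ch(\Pi,G_0)$ is of the form
$$
\big(\Ch_z(\Pi,G)\times\Ch_{z'}(\Pi,G')\big)/K^{2g}
$$
for some $(z,z')\in K$; see \cite[\S6]{Shu1}.

As in the proof of Proposition \ref{Prop-rho}, there is a $z'$-twisted representation with Zariski dense projection to the semi-simple factor of $G'$. It defines a smooth point of $\Ch_{z'}(\Pi,G')$ with trivial stabiliser in $Z_{G'}^{2g}$. Let $D$ be a small polydisc about this point, which has even dimension. Every point of $X^{\mathrm{free}}\times D$ has trivial stabiliser in $K^{2g}$, so the quotient map is a local isomorphism there. A twisted noncommutative resolution satisfying $(S_4)$ would thus pull back to one on $X^{\mathrm{free}}\times D$. By Propositions \ref{Prop-Br} and \ref{Prop-main}, the group $G$ would then have a primitive pair, contrary to Proposition \ref{Prop-list}.
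\end{proof}

\end{document}
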